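\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\Ex{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\D{\mathcal{D}}
\def\Ot{\widetilde{O}}
\def\Gn{G_{n,\triangle}}
\DeclareMathOperator{\tr}{tr}

\title{A short analysis of the triangle-free process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The triangle-free process builds a maximal triangle-free graph $\Gn$ on $n$
vertices by adding random edges for as long as it can. In 2013, Fiz
Pontiveros, Griffiths and Morris, and independently Bohman and Keevash,
proved that with high probability
$$e\big(\Gn\big)=\bigg(\frac1{2\sqrt2}+o(1)\bigg)n^{3/2}\sqrt{\log n}.$$
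Each proof follows a large family of subgraph counts through the process.

We give a short, self-contained proof, which also yields the asymptotic degree
of every vertex, the bound $\alpha(\Gn)\le(\sqrt2+o(1))\sqrt{n\log n}$, and
hence $R(3,k)\ge(1/4-o(1))k^2/\log k$. Only one-vertex extensions are tracked.
The main device is to weight each open pair by the exponential of the risk that
it has survived, which separates the randomness of the process from its
self-correction.
\end{abstract}

\maketitle

\section{Introduction}

The Ramsey number $R(3,k)$ is the least $n$ for which every triangle-free graph
on $n$ vertices has an independent set of size $k$. Attempts to estimate it
have produced several of the basic tools of probabilistic combinatorics.
Erd\H{o}s~\cite{E61} proved a lower bound of order $k^2/(\log k)^2$ in 1961.
Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} gave an upper bound of order
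$k^2/\log k$, which Shearer~\cite{Sh} sharpened to $(1+o(1))k^2/\log k$, and in
1995 Kim~\cite{Kim} showed that this is the true order of magnitude.

From 2013 until 2025 the best constant in the lower bound was $1/4$, and came
from the triangle-free process~\cite{BK,FGM}. Other constructions have since
raised it to $1/3$, by Campos, Jenssen, Michelen and
Sahasrabudhe~\cite{CJMS}, and to $1/2$, with a much shorter proof, by Hefty,
Horn, King and Pfender~\cite{HHKP}. The subject of this paper is the process
itself, for which the two original analyses remain, to our knowledge, the only
ones that reach the end.

\subsection{Random graph processes}

The usual way to study a random greedy process is the differential equations
method~\cite{Worm}. One finds a family of statistics whose expected changes can
be expressed in terms of each other, and shows that none of them is the first
to leave its predicted path. To reach the end of a process one must also
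exploit self-correction, and the family tends to become large, as in the work
of Bohman, Frieze and Lubetzky~\cite{BFL} on triangle removal.

Recently Keevash~\cite{Kee} and OpenAI~\cite{OAI} found the sharp constant for
triangle removal. They use the earlier differential equations analyses to
reach a pseudorandom graph late in the process. They then freeze this graph,
and prove that the equations for the remaining survival probabilities are
stable, using the spectra of its vertex links. A stability argument of this
kind is one ingredient of our proof. Here it will be applied to an evolving
graph from time zero, and will itself maintain the pseudorandomness on which it
depends.

\subsection{The triangle-free process}

Call a non-adjacent pair of vertices \emph{open} if the two have no common
neighbour. The triangle-free process starts with $n$ isolated vertices and
repeatedly turns a uniformly random open pair into an edge. We write $\Gn$ for
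the graph obtained when no open pair is left. The process was proposed by
Bollob\'as and Erd\H{o}s and first analysed by Erd\H{o}s, Suen and
Winkler~\cite{ESW}, and Bohman~\cite{Boh} found the order of $e(\Gn)$. The
following two theorems are due to Fiz Pontiveros, Griffiths and
Morris~\cite[Theorems~1.1, 1.2 and~2.12]{FGM} and to Bohman and
Keevash~\cite[Theorems~1.1--1.3]{BK}.

\begin{thm}\label{thm:edges}
With high probability every vertex of $\Gn$ has degree
$\big(\frac1{\sqrt2}+o(1)\big)\sqrt{n\log n}$, and so
$$e\big(\Gn\big)=\bigg(\frac1{2\sqrt2}+o(1)\bigg)n^{3/2}\sqrt{\log n}.$$
\end{thm}

\begin{thm}\label{thm:indep}
With high probability $\alpha(\Gn)\le(\sqrt2+o(1))\sqrt{n\log n}$.
Consequently
$$R(3,k)\ge\bigg(\frac14-o(1)\bigg)\frac{k^2}{\log k}.$$
\end{thm}

We shall prove both from scratch. Apart from textbook facts about martingales
and graphs, the only result quoted is the Riesz--Thorin inequality. The proof
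has no counterpart of the general rooted structures and walk averages tracked
in~\cite{FGM}, or of the controllable and stacking ensembles of~\cite{BK}. It
needs no critical intervals and no separate treatment of the early part of the
process. We do not recover the finer estimates on extension counts that those
papers establish along the way.

Three things make the argument short. First, once open pairs are suitably
weighted, the basic counts have explicit drifts, and their concentration needs
no self-correction. What remains is a deterministic problem about the weights.
Second, the expansion needed to solve that problem follows from \emph{upper}
bounds on the probabilities of configurations, all of which come from one
supermartingale. Third, a single inequality bounds both the maximum degree and
the independence number.

Several ideas are taken from earlier work. The variables $X$ and $Y$ below are
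Bohman's~\cite{Boh}, and the role of mixing inside open neighbourhoods was
recognised in~\cite{BK,FGM}. The scheme of Sections~\ref{sec:mix}
and~\ref{sec:stable}, in which link matrices are replaced by averages over
stars, appears for triangle removal in~\cite{Kee,OAI}. Closed walks in links
are used in~\cite{OAI}, and interpolation to a large exponent in~\cite{Kee}.
Bounds similar to Lemma~\ref{lem:config} are known for the early part of the
process; see Wolfovitz~\cite{Wolf} and He~\cite[Lemma~2.4]{He}, who also uses
them to compute high moments. Lemma~\ref{lem:pyber} is an argument of
Pyber~\cite{Pyb}. Finally, Section~\ref{sec:indep} follows
\cite[Section~7]{FGM} in discarding the pairs of a set that are covered by
vertices with many neighbours in it, and in balancing the help that such
vertices give against their cost.

Section~\ref{sec:overview} sets up the process in continuous time and states
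the tracking theorem, which is proved in
Sections~\ref{sec:mart}--\ref{sec:stable}. The two theorems above are deduced
in Section~\ref{sec:indep}.

\section{An outline of the proof}\label{sec:overview}

Fix $0<\eps<1/10$ and an even integer $p\ge20/\eps$, let $n$ be large, and set
$$L=\sqrt{\tfrac12\log n},\qquad t_*=L\sqrt{1-2\eps},\qquad
\delta=n^{-\eps/5},\qquad K=\big\lceil(\log n)^4\big\rceil.$$
We write $\Ot(f)$ for a quantity of absolute value at most $f\cdot(\log n)^C$,
where $C$ depends only on $\eps$ and $p$. For $t\ge0$ define
$$q=q(t)=e^{-t^2}\qquad\text{and}\qquad\rho=\rho(t)=\frac1{q\sqrt n}.$$
Observe that $\rho\le\rho(t_*)=n^{-\eps}=\delta^5$ whenever $t\le t_*$.

At time $t$, let each open pair be \emph{selected}, that is, made into an edge,
at rate $\rho(t)$. Let $G_t$ be the resulting graph, taken right-continuous in
$t$. Each selection is uniform among the open pairs, so this is the
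triangle-free process, and its final graph is $\Gn$. We expect the edges of
$G_t$ to have density $t/\sqrt n$ and the open pairs to have density $q$. The
dependence on $t$ will usually be left out of the notation.

Let $N_v$ be the neighbourhood of $v$, let $Q_v$ be the set of $w$ such that
$vw$ is open, and put
$$X_{uv}=Q_u\cap Q_v\qquad\text{and}\qquad Y_{uv}=N_u\cap Q_v.$$

\begin{defn}\label{def:good}
A time $t$ is \emph{good} if the following hold in $G_t$.
\begin{itemize}
\item[$(a)$] For every vertex $v$ and every $u\in Q_v$,
$$\bigg|\frac{|Q_v|}{qn}-1\bigg|<\delta,\qquad
\big|\rho^2|X_{uv}|-1\big|<\delta\qquad\text{and}\qquad
\big|\rho|Y_{uv}|-t\big|<\delta,$$
the first inequality being required even if $Q_v$ is empty.
\item[$(b)$] Any two vertices have fewer than $K$ common neighbours.
\item[$(c)$] Every non-empty set $A$ of at most $2\sqrt n\log n$ vertices spans
fewer than $K|A|$ edges.
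\end{itemize}
Let $T$ be the smaller of $t_*$ and the infimum of the times that are not good.
\end{defn}

\begin{thm}\label{thm:track}
With high probability, every time $t\le t_*$ is good.
\end{thm}

The inequalities in Definition~\ref{def:good} are strict, so a good time is
followed by an interval of good times. In particular $T>0$, and to prove
Theorem~\ref{thm:track} it suffices to show that with high probability $T$
itself is good.

For an open pair $e=uv$, let $C_e$ be the set of open pairs whose selection
would stop $e$ from being open. It consists of $e$, the pairs $vw$ with
$w\in Y_{uv}$, and the pairs $uw$ with $w\in Y_{vu}$. Note that $f\in C_e$ if
and only if $e\in C_f$. The pair $e$ is lost at rate $\rho|C_e|$, which should
be about $2t$. The central definition of the paper records the accumulated
difference.

\begin{defn}
The \emph{excess} and the \emph{weight} of a pair $e$ that is open at time $t$
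are
$$x_e(t)=\int_0^t\rho(r)|C_e(r)|\,dr-t^2\qquad\text{and}\qquad
W_e(t)=\frac{\exp(x_e(t))}{q(t)}.$$
If $e$ is not open then $W_e(t)=0$.
\end{defn}

By Definition~\ref{def:good}$(a)$, for $t<T$ and every open pair $e$ we have
\begin{equation}\label{eq:basic}
\big|\rho|C_e|-2t\big|\le3\delta\qquad\text{and}\qquad|x_e|\le3\delta t_*.
\end{equation}
Each $W_e$ is a martingale, whatever the other pairs do. Using this, we show in
Section~\ref{sec:mart} that weighted versions of the three counts in $(a)$ are
predictable to within $\Ot(\delta^2)$. Properties $(b)$ and $(c)$ are dealt
with in Section~\ref{sec:config}. It then remains to remove the weights, by
showing that the excesses are much smaller than~\eqref{eq:basic} suggests.

Up to an error $\Ot(\delta^2)$, the excesses satisfy a linear equation whose
coefficients are the adjacency matrices of the edges, and of the open pairs,
inside the sets $Q_v$. In Section~\ref{sec:mix} we prove that these matrices
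act almost as averages. In Section~\ref{sec:stable} we deduce that the equation
barely amplifies its errors, so that $x_e=\Ot(\delta^{3/2})$. This gives $(a)$
at time $T$ with room to spare.

\section{Martingale bounds: counting with weights}\label{sec:mart}

The aim of this section is to prove the following estimates.

\begin{prop}\label{prop:weights}
With high probability, for every $t\le T$ and every vertex $v$,
\begin{equation}\label{eq:Q}
\frac{|N_v|}{\sqrt n}=t+\Ot(\delta)\qquad\text{and}\qquad
\frac1{qn}\sum_{w\in Q_v}e^{x_{vw}}=1+\Ot(\delta^2),
\end{equation}
and for every $u\in Q_v$,
\begin{align}
\rho^2\sum_{w\in X_{uv}}e^{x_{uw}+x_{vw}}&=1+\Ot(\delta^2),\label{eq:X}\\
\rho\sum_{w\in Y_{uv}}e^{x_{vw}}&=
\int_0^t\Big(\rho^2\sum_{w\in X_{uv}}e^{x_{vw}}\Big)(r)\,dr+\Ot(\delta^2).
\label{eq:Y}
\end{align}
\end{prop}

\subsection{Two general inequalities}

Every process $Z$ that we consider is determined by the past, is
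right-continuous, and for fixed $n$ is bounded, with bounded derivative $Z'$
between selections. Write $\Delta_fZ$ for the jump that $Z$ would make if the
open pair $f$ were selected now. The \emph{drift} of $Z$ is
$$\D Z=Z'+\rho\sum_{f\text{ open}}\Delta_fZ,$$
and $M_Z(t)=Z(t)-Z(0)-\int_0^t\D Z$ is a martingale. In particular, suppose
that $c\ge0$, that $\tau\le t$ is a stopping time, and that $\Phi\ge0$
satisfies $\D\Phi\le c\Phi$ before $\tau$. Optional stopping, applied to
$e^{-cr}\Phi(r)$, gives
\begin{equation}\label{eq:super}
\Ex\big[\Phi(\tau)\big]\le e^{ct}\,\Phi(0).
\end{equation}
We also need a form of Freedman's inequality~\cite{F75}.

\begin{lemma}\label{lem:freedman}
Let $\tau\le t_*$ be a stopping time, and let $J,V>0$ be constants such that
$|\Delta_fZ|\le J$ for all $f$ and $\rho\sum_f|\Delta_fZ|\le V$ before $\tau$.
If $0<a\le Vt_*$, then
$$\Pr\big(|M_Z(t)|\ge a\text{ for some }t\le\tau\big)\le
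2\exp\bigg(-\frac{a^2}{4JVt_*}\bigg).$$
\end{lemma}

\begin{proof}
Let $\lambda=a/(2JVt_*)\le1/J$ and $\Phi=e^{\lambda M_Z}$. Since
$e^y-1-y\le y^2$ for $|y|\le1$, we have $\D\Phi\le\lambda^2JV\Phi$. Stop at
$\tau$, or earlier if $M_Z\ge a$, and use~\eqref{eq:super} and Markov's
inequality. Then do the same for $-Z$.
\end{proof}

\subsection{The weighted counts}

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
The drift of $|N_v|/\sqrt n$ is $|Q_v|/(qn)$, which is within $\delta$ of $1$
before $T$. The first estimate therefore follows from Lemma~\ref{lem:freedman}
with $J=n^{-1/2}$, $V=2$ and $a=\delta$. The left-hand sides of the other three
are
$$Z_1=\frac1n\sum_{w\ne v}W_{vw},\qquad
Z_2=\frac1n\sum_{w\ne u,v}W_{uw}W_{vw},\qquad
Z_3=\frac1{\sqrt n}\sum_{w\in Y_{uv}}W_{vw}.$$
We stop all three at $T$. We also stop $Z_2$ and $Z_3$ when $uv$ ceases to be
open, and we suppress their jumps if this happens because $uv$ is selected.

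We first find the drifts. We have $W_e'=\rho|C_e|W_e$, and $W_e$ falls to zero
at rate $\rho|C_e|$, so $\D W_e=0$ and $\D Z_1=0$. If $uv$, $uw$ and $vw$ are
all open, then $C_{uw}\cap C_{vw}=\emptyset$, since a common element would have
the form $wz$ with $z\in N_u\cap N_v$. Hence $\D(W_{uw}W_{vw})=0$. Selecting
$uv$ does not affect this product, so $\D Z_2=0$. The sum $Z_3$ gains the term
$\rho e^{x_{vw}}$ when a pair $uw$ with $w\in X_{uv}$ is selected. Its existing
terms have no drift, except for $\rho Z_3=\Ot(\delta^5)$ caused by the
suppressed jump. Thus
$$\D Z_3=\rho^2\sum_{w\in X_{uv}}e^{x_{vw}}+\Ot(\delta^5).$$

Next we bound the jumps. By~\eqref{eq:basic}, each term of $Z_1$ or $Z_2$ is
$O(\rho^2)$, and a selection $f$ destroys at most $|C_f|=\Ot(1/\rho)$ terms.
Each term of $Z_3$ is $O(\rho)$, and a selection creates at most one term. A
selection $vz$ with $z\ne u$ destroys only terms with
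$w\in\{z\}\cup(N_u\cap N_z)$, of which there are at most $K$. A selection $f$
not containing $v$ destroys only terms with $w\in f$. So in all three cases we
may take $J=\Ot(\delta^5)$.

Finally, each $Z_i$ is $\Ot(1)$, each term is destroyed at rate $\Ot(1)$, and
the creation of terms contributes $O(1)$ to $\rho\sum_f|\Delta_fZ_3|$. We may
therefore take $V$ to be a power of $\log n$. Lemma~\ref{lem:freedman} with
$a=\delta^2$ gives a failure probability of at most $\exp(-\delta^{-1/2})$, and
a union bound over $u$ and $v$ completes the proof.
\end{proof}

\section{An upper bound for configurations}\label{sec:config}

In this section we dispose of two of the three conditions in
Definition~\ref{def:good}.

\begin{prop}\label{prop:sparse}
With high probability, $G_T$ satisfies $(b)$ and $(c)$.
\end{prop}

The main tool, which we shall use again in the next section, says that a
configuration is hardly more likely than it would be if all pairs were
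independent.

\begin{lemma}\label{lem:config}
Let $E$ and $F$ be disjoint sets of pairs whose union is a graph with at most
$2\sqrt n\log n$ vertices and maximum degree at most $1/\delta$. For
$0<t\le t_*$,
$$\Pr\big(T\ge t,\ E\subseteq G_t,\text{ and all of $F$ is open at time }t\big)
\le e^{3\delta t|E\cup F|}\bigg(\frac t{\sqrt n}\bigg)^{|E|}q(t)^{|F|}.$$
Moreover $\Pr(E\subseteq G_T)\le(2t_*/\sqrt n)^{|E|}$.
\end{lemma}

\begin{proof}
For $r\le t$, let $\Phi(r)$ be a product with one factor for each pair of
$E\cup F$, determined by the state of that pair at time $r$. A pair of $E$
contributes $1$ if it is an edge, and $\rho(r)(t-r)$ if it is open. A pair of
$F$ contributes $q(t)/q(r)$ if it is open. In all other cases the factor is
zero. Thus $\Phi(0)=(t/\sqrt n)^{|E|}q(t)^{|F|}$, and $\Phi(\min\{t,T\})=1$ on
the first event in the statement. If $F=\emptyset$ and $t=t_*$, then the same
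holds on the second event. By~\eqref{eq:super}, it is enough to prove that
$\D\Phi\le3\delta|E\cup F|\Phi$ for $r<\min\{t,T\}$.

We may assume that $\Phi(r)>0$. Let $R$ be the set of open pairs in $E\cup F$,
so that
$$\frac{\Phi'}{\Phi}=2r|R|-\frac{|R\cap E|}{t-r}.$$
Selecting a pair of $R\cap E$ multiplies $\Phi$ by at most $1/(\rho(r)(t-r))$.
Selecting any other pair of $\bigcup_{e\in R}C_e$ makes $\Phi$ zero, and the
remaining selections do not change it. Hence, by inclusion--exclusion and
Definition~\ref{def:good}$(a)$,
$$\frac{\D\Phi}{\Phi}\le2r|R|-\rho\,\Big|\bigcup_{e\in R}C_e\Big|
\le2\delta|R|+\rho\sum_{\{e,e'\}\subseteq R,\ e\ne e'}|C_e\cap C_{e'}|.$$

If $e=uw$ and $e'=uw'$, then an element of $C_e\cap C_{e'}$ either lies inside
$\{u,w,w'\}$ or joins $u$ to $N_w\cap N_{w'}$. By $(b)$, intersecting pairs
therefore contribute at most $(K+3)|R|/\delta$ to the sum. If $e$ and $e'$ are
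disjoint and $f\in C_e\cap C_{e'}$, then we can write $e=uw$ and $f=uz$, where
$z\in e'$ and $wz$ is an edge. By $(c)$, applied to the vertex set of $R$,
there are at most $4K|R|$ choices for $(w,z)$. There are then at most
$\delta^{-2}$ choices for $e$ and $e'$, and these determine $f$. The whole sum
is thus $\Ot(\delta^{-2}|R|)$, which suffices because $\rho\le\delta^5$.
\end{proof}

To apply this to a dense set we need a subgraph of small maximum degree.
Pyber's argument~\cite{Pyb} provides one. Set $\ell=2\lceil(\log n)^2\rceil$.

\begin{lemma}\label{lem:pyber}
Let $H$ be a graph with $1\le v(H)\le n$ and $e(H)\ge Kv(H)$. For some $a\ge1$,
$H$ has a bipartite subgraph with $a$ vertices on each side, maximum degree at
most $\ell$, and $\ell a/2$ edges.
\end{lemma}

\begin{proof}
Pass to a bipartite subgraph of minimum degree at least $d=\lceil K/2\rceil$.
Let $U_0$ be its larger side, and delete edges until every vertex of $U_0$ has
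degree exactly $d$. For $i=1,\dots,d$ in turn, choose a minimal non-empty
$U_i\subseteq U_{i-1}$ with $|N(U_i)|\le|U_i|$ in the current graph; the set
$U_{i-1}$ is itself a candidate. No vertex of $U_i$ is isolated, so minimality
and Hall's theorem give a perfect matching $M_i$ between $U_i$ and $N(U_i)$.
Delete the edges of $M_i$ and continue.

The matchings are edge-disjoint and their vertex sets are nested. As
$d/\ell\gg\log n$, there is an $i\ge1$ with $|U_{i+\ell}|\ge|U_i|/2$. Take
$a=|U_i|$ and any $\ell a/2$ edges of $M_{i+1}\cup\dots\cup M_{i+\ell}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
By Lemma~\ref{lem:config}, the probability that $G_T$ fails $(b)$ is at most
$$n^2\binom nK\bigg(\frac{2t_*}{\sqrt n}\bigg)^{2K}\le
n^2\bigg(\frac{4et_*^2}K\bigg)^K=o(1).$$
By Lemmas~\ref{lem:config} and~\ref{lem:pyber}, the probability that it fails
$(c)$ is at most
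$$\sum_{1\le a\le\sqrt n\log n}n^{2a}\binom{a^2}{\ell a/2}
\bigg(\frac{2t_*}{\sqrt n}\bigg)^{\ell a/2}\le
\sum_{a\ge1}n^{2a}\bigg(\frac{4et_*\log n}{\ell}\bigg)^{\ell a/2}=o(1),$$
as required.
\end{proof}

\section{Mixing from closed walks}\label{sec:mix}

For each vertex $v$ we define three symmetric matrices, with rows and columns
indexed by $Q_v$:
$$A_v(u,w)=\rho\cdot\mathbf 1[uw\text{ is an edge}],\qquad
B_v(u,w)=\rho^2\cdot\mathbf 1[uw\text{ is open}],\qquad
P_v(u,w)=\frac1{qn}.$$
Definition~\ref{def:good}$(a)$ says that, before $T$, their row sums are within
$\delta$ of $t$, $1$ and $1$ respectively. Write $\|\cdot\|_p$ for the operator
norm on $\ell^p(Q_v)$, and let
$$\eta(t)=\max_v\Big(\|A_v-tP_v\|_p+\|B_v-P_v\|_p\Big).$$

\begin{prop}\label{prop:mix}
With high probability, $\int_0^T\eta(t)\,dt\le\delta^{1/(4p^2)}$.
\end{prop}

The row sums already determine the largest eigenvalue of each matrix. To show
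that the others are small we therefore need only an upper bound on a trace.

\begin{lemma}\label{lem:trace}
Fix $0<t\le t_*$ and a vertex $v$, and let $(M,a)$ be $(A_v,t)$ or $(B_v,1)$.
With probability at least $1-n^{-3}$, either $T\le t$ or
$\tr M^p\le a^p+\Ot(\delta^{1/4})$.
\end{lemma}

\begin{proof}
Let $(\theta,\pi)=(\rho,t/\sqrt n)$ in the first case and
$(\theta,\pi)=(\rho^2,q)$ in the second. In both cases $\theta qn\pi=a$ and
$\theta\le\delta^5$. Put $j=\lfloor\delta^{-1/2}\rfloor$, and expand
$(\tr M^p)^j$ as a sum over $j$-tuples of closed walks of length $p$ in
$K_n-v$. Give a tuple that uses $b$ distinct vertices and $c$ distinct pairs
the \emph{value} $\theta^{jp}q^b\pi^c$. We apply Lemma~\ref{lem:config} to
these $c$ pairs together with the $b$ pairs joining the vertices to $v$. Since
$\delta t_*jp=o(1)$, it shows that $\Ex\big[(\tr M^p)^j\mathbf 1[T>t]\big]$ is
at most twice the total value of all tuples.

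Add the walks one at a time. We claim that, whatever the earlier walks are,
summing over the next one multiplies the value by at most
$\mu=a^p+\Ot(\delta)$.

Consider first the walks that meet an earlier walk. Choose a position at which
this happens and the vertex there, and continue cyclically from that position.
A step to a vertex not seen before brings a new vertex and a new pair, so such
steps contribute at most $n\theta q\pi=a$ in total. Steps to vertices already
seen contribute at most $\theta jp$. These walks therefore give at most
$p\cdot\theta jp\cdot(a+\theta jp)^{p-1}=\Ot(\delta)$.

Classify the other walks by which of their $p$ positions coincide. There are
boundedly many classes. The walks in a class trace out a connected graph with,
say, $b$ vertices and $c$ edges, and together give at most
$\theta^p(qn)^b\pi^c$. The one class with $b=p$ gives $a^p$. If $b<p$ and
$c\ge b$, we get at most $\theta^{p-b}a^b=\Ot(\delta)$. In the remaining case
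the graph is a tree, and every edge is used at least twice. Then
$c=b-1\le p/2$, and we get at most $n\theta^{p-c}a^c=\Ot(\delta)$, by the
choice of $p$. This proves the claim.

Hence $\Ex\big[(\tr M^p)^j\mathbf 1[T>t]\big]\le2\mu^j$. By Markov's
inequality, the probability that $T>t$ and $\tr M^p>(1+\delta^{1/4})\mu$ is at
most $2(1+\delta^{1/4})^{-j}\le n^{-3}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mix}]
Let $t<T$, let $(M,a)$ be as above, and set $D=M-aP_v$. Both $M$ and $aP_v$ are
non-negative with row sums $a+\Ot(\delta)$. For any matrix $N$, the trace of
$P_vN$ is the sum of the entries of $N$ divided by $qn$. It follows that every
product of $p$ factors $M$ or $aP_v$, other than $M^p$, has trace
$a^p+\Ot(\delta)$. In the expansion of $D^p$ the signs of these products sum to
$-1$. Since $D$ is symmetric and $p$ is even, we obtain
$$\|D\|_2^p\le\tr D^p=\tr M^p-a^p+\Ot(\delta).$$
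The row sums also give $\|D\|_2\le\|D\|_\infty=\Ot(1)$. The Riesz--Thorin
inequality states that
$$\|D\|_p\le\|D\|_2^{2/p}\,\|D\|_\infty^{1-2/p}.$$
Thus $\eta(t)=\Ot(1)$ whenever $t<T$. Moreover, by Lemma~\ref{lem:trace}, for
each fixed $t$ we have either $T\le t$ or
$\eta(t)=\Ot(\delta^{1/(2p^2)})$, except with probability at most $2n^{-2}$.
Integrating over $t$ gives $\Ex\int_0^T\eta=\Ot(\delta^{1/(2p^2)})$, and
Markov's inequality finishes the proof.
\end{proof}

\section{Self-correction and a Lyapunov function}\label{sec:stable}

We can now improve the bound on the excesses in~\eqref{eq:basic}. This step
involves no probability.

\begin{prop}\label{prop:stable}
If the conclusions of Propositions~\ref{prop:weights} and~\ref{prop:mix} hold,
then $x_e(t)=\Ot(\delta^{3/2})$ for every $t\le T$ and every pair $e$ that is
open at time $t$.
\end{prop}

We assume those conclusions in what follows. For a time-dependent function $g$
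on ordered open pairs, define
$$\|g\|_{(t)}=\Big(\sum_u\sum_{v\in Q_u(t)}|g_{uv}(t)|^p\Big)^{1/p},
\qquad\text{and let}\qquad\xi=\sup_{t<T}\|x\|_{(t)}.$$
We also define, for each vertex $u$,
$$\beta_u=\frac1{qn}\sum_{v\in Q_u}x_{uv}\qquad\text{and}\qquad
b_u(t)=\int_0^t\beta_u(r)\,dr.$$
The next lemma says that the excess of a pair is almost a sum of contributions
from its endpoints.

\begin{lemma}\label{lem:split}
Define $z_{uv}=x_{uv}+t(b_u+b_v)$ and $\zeta=\sup_{t<T}\|z\|_{(t)}$. Then
$$\zeta=\Ot\big(\delta^{1/(4p^2)}\xi+\delta^{3/2}\big).$$
\end{lemma}

\begin{proof}
Let $uv$ be open at time $t<T$, and write $x_v$ for the vector
$(x_{vw})_{w\in Q_v}$. By~\eqref{eq:basic}, we may substitute
$e^{x_{vw}}=1+x_{vw}+\Ot(\delta^2)$ on the left of~\eqref{eq:Y}, and
$e^{x_{vw}}=e^{x_{uw}+x_{vw}}-x_{uw}+\Ot(\delta^2)$ on the right.
Using~\eqref{eq:X}, we obtain
$$\rho|Y_{uv}|-t=-(A_vx_v)(u)-\int_0^t(B_ux_u)(v)\,dr+\Ot(\delta^2).$$
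Every entry of $P_vx_v$ equals $\beta_v$. Hence
$\rho|Y_{uv}|-t=-t\beta_v-b_u+g_{uv}$, where
$$g_{uv}=-\big((A_v-tP_v)x_v\big)(u)
-\int_0^t\big((B_u-P_u)x_u\big)(v)\,dr+\Ot(\delta^2).$$
A pair that is open at time $t$ was open at all earlier times, and
$n^{2/p}\le\delta^{-1/2}$. Minkowski's inequality and the definition of $\eta$
therefore give
\begin{equation}\label{eq:g}
\|g\|_{(t)}\le\xi\,\eta(t)+\xi\int_0^t\eta(r)\,dr+\Ot(\delta^{3/2}).
\end{equation}
Now $x_{uv}'=\rho+\rho|Y_{uv}|+\rho|Y_{vu}|-2t$, and the derivative of
$t(b_u+b_v)$ is $b_u+b_v+t(\beta_u+\beta_v)$. Consequently
$z_{uv}'=\rho+g_{uv}+g_{vu}$. Since $z_{uv}(0)=0$, the lemma follows by
integrating~\eqref{eq:g} and applying Proposition~\ref{prop:mix}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Consider the function $\Psi=2qn\sum_ub_u^p$ on $[0,T)$. As $|Q_u|\le2qn$, we
have $\sum_u\sum_{v\in Q_u}b_u^p\le\Psi$. Since $q$ is decreasing,
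$$\Psi'\le2pqn\sum_ub_u^{p-1}\beta_u
=2p\sum_u\sum_{v\in Q_u}b_u^{p-1}z_{uv}
-2pt\sum_{\{u,v\}\text{ open}}\big(b_u^{p-1}+b_v^{p-1}\big)(b_u+b_v).$$
Every term of the last sum is non-negative, because $p-1$ is odd. This sign is
the self-correction of the process. H\"older's inequality now gives
$\Psi'\le2p\zeta\Psi^{1-1/p}$. As $\Psi(0)=0$, it follows that
$\sup\Psi\le2pt_*\zeta(\sup\Psi)^{1-1/p}$, that is,
$(\sup\Psi)^{1/p}\le2pt_*\zeta$. By the definition of $z$ and
Lemma~\ref{lem:split},
$$\xi\le\zeta+2t_*(\sup\Psi)^{1/p}=\Ot(\zeta)
=\Ot\big(\delta^{1/(4p^2)}\xi+\delta^{3/2}\big).$$
Since $\xi$ is finite, we conclude that $\xi=\Ot(\delta^{3/2})$. This bounds
$|x_e(t)|$ for $t<T$, and the case $t=T$ follows by continuity of $x_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:track}]
With high probability the conclusions of Propositions~\ref{prop:weights},
\ref{prop:sparse}, \ref{prop:mix} and~\ref{prop:stable} all hold. Every
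exponential in \eqref{eq:Q}--\eqref{eq:Y} is then $1+\Ot(\delta^{3/2})$. So,
for all $t\le T$, we obtain in turn
$$\frac{|Q_v|}{qn}=1+\Ot(\delta^{3/2}),\qquad
\rho^2|X_{uv}|=1+\Ot(\delta^{3/2}),\qquad
\rho|Y_{uv}|=t+\Ot(\delta^{3/2}).$$
Thus $(a)$ holds at time $T$, as do $(b)$ and $(c)$. Hence $T$ is good, and so
$T=t_*$.
\end{proof}

\section{Independent sets and degrees in $\Gn$}\label{sec:indep}

For a set $S$ of vertices, let $a_z(t)=|N_z(t)\cap S|$, and let
$$H(S)=\big\{z:a_z(t_*)\ge\sqrt n/K^2\big\}$$
be the set of \emph{hubs} of $S$. Both of our upper bounds come from the
following inequality.

\begin{prop}\label{prop:indep}
With high probability, every independent set $S$ of $G_{t_*}$ of size
$\sigma\sqrt n$, where $3\le\sigma\le\log n$, satisfies
\begin{equation}\label{eq:key}
\frac{\sigma^2t_*}2+\frac3{2\sqrt n}\sum_{z\in H(S)}\int_0^{t_*}t\,a_z(t)\,dt
\le\sigma L^2+7L.
\end{equation}
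\end{prop}

A hub helps $S$ to stay independent, by closing pairs inside it, but the edges
from the hub to $S$ are themselves unlikely. The next two subsections measure
these effects. We shall see that, up to small errors, the cost is at least four
times the benefit.

\subsection{Open pairs inside a set}

For a set $F$ of pairs, let $\omega(F)$ be the number of them that are open.
For a set $S$ of vertices, let $\omega(S)$ be the number of open pairs inside
$S$. Call a selection \emph{$F$-heavy} if it decreases $\omega(F)$ by more than
$2K$.

\begin{lemma}\label{lem:fixedF}
Let $F$ be a set of at least $2n$ pairs. With probability at least
$1-\exp(-n^{(1+\eps)/2})$, we have $\omega(F)\ge(1-5\delta t_*)q|F|$ at every
time $t\le T$ such that no $F$-heavy selection occurs in $[0,t]$.
\end{lemma}

\begin{proof}
Let $Z=\log(\omega(F)/q)$. Stop $Z$ at $T$, or when $\omega(F)\le qn$, or at
the first $F$-heavy selection, whichever comes first, and suppress the jump of
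a heavy selection. Before we stop, $\omega(F)>qn\ge n^{1/2+\eps}$. A selection
that removes $i\le2K$ open pairs of $F$ thus changes $Z$ by
$-(1+O(n^{-1/2}))\,i/\omega(F)$. The sum of $i$ over these selections is at
most the sum of $|C_e|$ over the open pairs $e\in F$, which is at most
$(2t+3\delta)\omega(F)/\rho$ by~\eqref{eq:basic}. Hence $\D Z\ge-4\delta$.

Apply Lemma~\ref{lem:freedman} with $J=3Kn^{-1/2-\eps}$, $V=3t_*$ and
$a=\delta$. With the required probability, $Z\ge\log|F|-5\delta t_*$
throughout. This exceeds $\log n$, so the second stopping rule is never
invoked, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:open}
With high probability, every independent set $S$ of $G_{t_*}$ of size
$1\le s\le\sqrt n\log n$ has at most $K^4$ hubs, and for all $t\le t_*$
satisfies
$$\omega(S)\ge q\cdot\bigg(\frac{s^2}2-\sum_{z\in H(S)}\frac{a_z(t)^2}2
-4n\bigg).$$
\end{lemma}

\begin{proof}
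By Theorem~\ref{thm:track} we may suppose that every $t\le t_*$ is good. Given
$S$ and $t$, let $U=\{z:a_z(t)\ge2K\}$, a set disjoint from $S$. We have
$|U|<s$, since otherwise $S$ together with $s$ vertices of $U$ would violate
Definition~\ref{def:good}$(c)$. The same condition, applied to $S\cup U$, gives
\begin{equation}\label{eq:U}
\sum_{z\in U}a_z(t)\le2Ks.
\end{equation}
Taking $t=t_*$, we see that $|H(S)|\le2K^3\log n\le K^4$.

Let $F$ be the set of pairs in $S$ that lie in no neighbourhood $N_z(t)$ with
$z\in U$. No selection in $[0,t]$ was $F$-heavy. Indeed, a selection that
closes a pair of $S$ has the form $uz$ with $u\in S$ and $z\notin S$. The pairs
of $S$ that it closes contain $u$ and lie in $N_z(t)$. If $z\in U$ then none of
them is in $F$, and otherwise there are fewer than $2K$ of them.

The set $F$ is determined by $S$ and the edges between $S$ and $U$.
By~\eqref{eq:U} it therefore belongs to a fixed family of
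$\exp(\Ot(\sqrt n))$ sets. With high probability, the conclusion of
Lemma~\ref{lem:fixedF} holds for every member of this family of size at least
$2n$. As $|F|\le n(\log n)^2$, this gives $\omega(S)\ge q(|F|-2n)$, which is
trivially true when $|F|<2n$ as well. Finally,
$$|F|\ge\binom s2-\sum_{z\in U}\frac{a_z(t)^2}2,$$
and by~\eqref{eq:U} the vertices of $U\setminus H(S)$ contribute at most
$s\sqrt n/K\le n$ to the sum.
\end{proof}

\subsection{The cost of staying independent}

\begin{lemma}\label{lem:cost}
With high probability the following holds. If $S$ is an independent set of
$G_{t_*}$ of size $3\sqrt n\le s\le\sqrt n\log n$, and $H$ is a set of at most
$K^4$ vertices outside $S$, then
\begin{equation}\label{eq:cost}
\int_0^{t_*}\Big(\rho\,\omega(S)+2t\sum_{z\in H}a_z(t)\Big)dt\le sL^2+2L\sqrt n.
\end{equation}
\end{lemma}

\begin{proof}
Fix $S$ and $H$. Let $\Phi(t)=0$ if $S$ spans an edge of $G_t$, and otherwise
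let
$$\Phi(t)=\exp\bigg(\int_0^t\rho\,\omega(S)\,dr+\sum_f\big(t_*^2-t_f^2\big)
\bigg),$$
where $f$ runs over the edges of $G_t$ between $H$ and $S$, and $t_f$ is the
time at which $f$ was selected. Since $t_*^2-t_f^2=\int_{t_f}^{t_*}2t\,dt$, the
left-hand side of~\eqref{eq:cost} equals $\log\Phi(t_*)$ when $S$ is
independent in $G_{t_*}$.

In the drift of $\Phi$, the derivative cancels exactly with the selections
inside $S$. Each open pair between $H$ and $S$ contributes at most
$\rho e^{t_*^2-t^2}\Phi=n^{-\eps}\Phi$. Hence $\D\Phi\le\sqrt n\,\Phi$, and
$\Ex[\Phi(t_*)]\le e^{L\sqrt n}$ by~\eqref{eq:super}. The probability that $S$
is independent and~\eqref{eq:cost} fails is therefore at most
$\exp(-sL^2-L\sqrt n)$. For each $s$ there are
$\binom ns\le n^{s/2}=\exp(sL^2)$ choices of $S$ and at most $(n+1)^{K^4}$
choices of $H$, so a union bound proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:indep}]
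Insert the bound of Lemma~\ref{lem:open} into~\eqref{eq:cost}, with $H=H(S)$,
and divide by $\sqrt n$. Writing $y_z=a_z(t)/\sqrt n$ and recalling that
$\rho q=n^{-1/2}$, we find that
$$\frac{\sigma^2t_*}2+\sum_{z\in H(S)}\int_0^{t_*}
\bigg(2ty_z-\frac{y_z^2}2\bigg)dt\le\sigma L^2+6L.$$
By~\eqref{eq:Q} and Theorem~\ref{thm:track} we have
$0\le y_z\le t+\Ot(\delta)$, so each integrand is at least
$\frac32ty_z-\Ot(\delta)$. There are at most $K^4$ hubs, and~\eqref{eq:key}
follows.
\end{proof}

\subsection{The proof of Theorems~\ref{thm:edges} and~\ref{thm:indep}}

Suppose that the conclusions of Theorem~\ref{thm:track} and of
Propositions~\ref{prop:weights} and~\ref{prop:indep} hold, as they do with high
probability.

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Dropping the sum from~\eqref{eq:key} gives $\sigma\le2L^2/t_*+6$. This is much
smaller than $\log n$, and subsets of independent sets are independent, so
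\begin{equation}\label{eq:alpha}
\alpha\big(\Gn\big)\le\alpha\big(G_{t_*}\big)\le
\bigg(\frac{2L}{\sqrt{1-2\eps}}+6\bigg)\sqrt n\le3L\sqrt n.
\end{equation}
Since $2L\sqrt n=\sqrt{2n\log n}$ and $\eps$ is arbitrary, the first assertion
follows. Now fix $0<\gamma<1/4$ and take
$n=\lfloor(1/4-\gamma)k^2/\log k\rfloor$. Then $2n\log n\le(1-4\gamma)k^2$, so
for large $k$ some triangle-free graph on $n$ vertices has no independent set
of size $k$. Thus $R(3,k)>n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Let $S$ be the neighbourhood of a vertex $v$ in the final graph $\Gn$, and
write $|S|=\sigma\sqrt n$. By~\eqref{eq:Q},
$$a_v(t)=|N_v(t)|=\big(t+\Ot(\delta)\big)\sqrt n\qquad\text{for all }t\le t_*.$$
In particular $\sigma\ge t_*-o(1)$ and $v\in H(S)$. The set $S$ is independent
in $G_{t_*}$, so $\sigma\le3L$ by~\eqref{eq:alpha}. Keeping only the term $z=v$
in~\eqref{eq:key}, we obtain
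$$\frac{\sigma^2t_*}2+\frac{t_*^3}2\le\sigma L^2+8L.$$
Subtract $\sigma t_*^2$ from both sides. As $L^2-t_*^2=2\eps L^2$, the result
is
$$\frac{t_*}2\,(\sigma-t_*)^2\le2\eps\sigma L^2+8L\le6\eps L^3+8L,$$
and hence $\sigma\le t_*+4\sqrt\eps\,L$. So every degree of $\Gn$ lies between
$(1-2\eps)L\sqrt n$ and $(1+4\sqrt\eps)L\sqrt n$. Since
$L\sqrt n=\sqrt{(n\log n)/2}$ and $\eps$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
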